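\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cell}{\mathcal{C}}
\newcommand{\Bin}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\dv}{\Delta v}
\newcommand{\n}{^{(n)}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Rmk}[The]{Remark}
\newtheorem{Exp}{Example}

\begin{document}

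\title{A short proof of the jump diffusion approximation for a fully state dependent limit order book model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kreher and Milbradt derived a scaling limit for a fully state dependent limit order book, in which the bid and ask prices become jump diffusions and the volume densities become fluid processes in $L^2(\R)$. We give a short proof of their theorem. The microscopic book is an approximate fixed point of the map that defines the limit, and a single stability estimate places both within reach of the same Euler scheme. The convergence of that scheme is a computation with characteristic functions. The proof uses no convergence theorem for stochastic integrals, no martingale problem and no compactness argument in $L^2(\R)$.
\end{abstract}

{\small
\noindent\textbf{\textit{Keywords---}} limit order book, scaling limit, jump diffusion, Euler scheme, coupling

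\noindent\textbf{\textit{2010 Mathematics subject classification---}} 60F17, 60H10, 91B70}

\section{Introduction}

A limit order book lists the buy and sell orders that are waiting at each price. Its state changes with every order, and a scaling limit replaces this detailed description by equations for prices and volumes. Horst and Paulsen \cite{HP} and Horst and Kreher \cite{HK1} obtained deterministic limits of this kind. Limits with diffusive prices are due to Bayer, Horst and Qiu \cite{BHQ} and Horst and Kreher \cite{HK2}. Kreher and Milbradt \cite{KM} added rare price changes of macroscopic size and allowed every coefficient to depend on the whole book. Their limit consists of two jump diffusions coupled with two fluid equations.

The difficulty in their theorem is that volumes are measured from the best prices. Each price change translates a volume density, and translation is not Lipschitz on $L^2(\R)$. The proof in \cite{KM}, which is the only one we know of, passes through four auxiliary order book models. It establishes functional limit theorems and uniform tightness for the driving noise, checks compactness conditions on a subspace of regular densities, and then applies the theory of Kurtz and Protter \cite{KP} for stochastic equations in infinite dimension. Continuity theorems for inversion and composition, cf.~\cite{W}, complete the argument.

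Our proof starts from the remark that two translated densities can be compared as soon as \emph{one} of them is regular. We write the limit equation as $\eta=\Gamma\eta$ for a map $\Gamma$ whose output is regular whatever its input. The microscopic book can therefore be inserted into $\Gamma$ as it stands, and it satisfies the same equation up to a small error. One $L^2$ estimate for $\Gamma$ then does three jobs. It solves the limit equation, it compares both books with an Euler scheme of fixed mesh, and it verifies Aldous' condition. The Euler scheme depends on finitely many price increments, so L\'evy's continuity theorem identifies its limit. Apart from textbook tools we quote only Aldous' criterion, cf.~Theorem \ref{thm:Aldous}.

The ingredients have a history. Comparing a Markov chain with a coarse difference scheme driven by its normalised increments goes back to Skorokhod \cite{Sk} and Gikhman and Skorokhod \cite{GS}; see \cite{Zh} for a recent use of Euler schemes in a stability proof. Undoing a group action is the moving frame method of \cite{FTT}, and for order books it appears in \cite{KM,HKS}. From \cite{KM} we also take the passage to event time, the treatment of the small price changes in Lemma \ref{lem:noise} i), and the idea of adding marks that cause no jump. We choose these marks by a maximal coupling, cf.~\cite{Li}, which makes them exactly i.i.d. No result of \cite{KM} is used.

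The statement in \cite{KM} leaves two points implicit: the limiting time change must be finite, and one rounded jump size at the edge of the range must be counted in the assumption on large jumps. The original proof relies on both. We spell them out in Remark \ref{rmk:reading} and show by examples that neither can be omitted.

\subsection{Outline of the paper}

Section \ref{sec:setup} contains the model, the assumptions and the theorem, and Section \ref{sec:examples} the two examples. Section \ref{sec:steps} derives the theorem from five statements, which are proved in Section \ref{sec:proofs}. The appendix holds a lemma on monotonicity and Aldous' criterion.
\medskip

\textbf{Notation.} We write $\delta X_k=X_k-X_{k-1}$, $\varepsilon_x$ for the unit mass at $x$, and $\int_0^t$ for $\int_{(0,t]}$. The index $I\in\{b,a\}$ denotes the side of the book. The space $\D$ of c\`adl\`ag paths carries the Skorokhod $J_1$ topology. Constants $C$ may depend on the data and on a time horizon $R$, but not on $n$. A term $o(\cdot)$ is bounded in norm, almost surely, by a deterministic sequence of that order as $n\to\infty$, uniformly in the event number $k$. Throughout, $n$ is sufficiently large.

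\section{Setup and main result}\label{sec:setup}

Fix $T>0$. The state space is
\[
E:=\R\times L^2(\R)\times\R\times L^2(\R)\times\R_+
\]
with the product Hilbert norm $\|\cdot\|$. After $k$ events the $n$-th book is in the state
$S\n_k=(B\n_k,v\n_{b,k},A\n_k,v\n_{a,k},\tau\n_k)$,
which records the bid price and volume density, the ask price and volume density, and the time of the last event. The time scale $\dt$, the tick size $\dx$ and the order size $\dv$ are positive and tend to zero. We put $x_j:=j\dx$ for $j\in\Z$. The dependence on $n$ is suppressed in these quantities and in the driving variables. The assumptions are those of \cite{KM}, with the same numbers, and $L$ is a fixed constant.

\subsection{The initial state}

\begin{Ass}[Initial states]\label{A1}
The states $S\n_0$ are deterministic, $\tau\n_0=0$, and $S\n_0\to S_0=(B_0,v_{b,0},A_0,v_{a,0},0)$ in $E$. Moreover, $\|v_{I,0}(\cdot+x)-v_{I,0}\|_{L^2}\le L|x|$ for all $x\in\R$.
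\end{Ass}

The further requirements of \cite{KM} that the initial data be non-negative, ordered and adapted to the grid play no role here.

\subsection{Events and state dynamics}

The $k$-th event has a duration $\varphi_k>0$, a type $\phi_k\in\{\mathsf A,\mathsf B,\mathsf C,\mathsf D\}$, a price change of $\xi_k\in\Z$ ticks, an order size $\omega_k\in\R$ and an order location $\pi_k\in\R$. Let $\F_k$ be generated by the first $k$ events and $\E_k:=\E[\,\cdot\,|\F_k]$. With $\mathcal I(x)$ the interval $[x_j,x_{j+1})$ containing $x$, set
\[
M_{b,k}:=\frac{\omega_k}{\dx}\1(\phi_k=\mathsf B)\1_{\mathcal I(\pi_k)},\qquad
M_{a,k}:=\frac{\omega_k}{\dx}\1(\phi_k=\mathsf D)\1_{\mathcal I(\pi_k)}.
\]
The book evolves by $\delta\tau\n_k=\dt\,\varphi_k$ and
\begin{equation}\label{eq:dyn}
\begin{aligned}
\delta B\n_k&=\dx\,\xi_k\1(\phi_k=\mathsf A),&\qquad v\n_{b,k}&=v\n_{b,k-1}(\cdot-\delta B\n_k)+\dv\,M_{b,k},\\
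\delta A\n_k&=\dx\,\xi_k\1(\phi_k=\mathsf C),& v\n_{a,k}&=v\n_{a,k-1}(\cdot+\delta A\n_k)+\dv\,M_{a,k}.
\end{aligned}
\end{equation}
In calendar time it is $S\n(t):=S\n_k$ for $\tau\n_k\le t<\tau\n_{k+1}$. If the event times never exceed $T$, we let $S\n$ be any fixed path. In Theorem \ref{thm:main} the probability of this tends to zero.

\subsection{The main result}

All coefficient functions below are measurable.

\begin{Ass}[Durations]\label{A2}
We have $\sup_{k,n}\E\varphi_k^2<\infty$ and $\E_{k-1}\varphi_k=\varphi\n(S\n_{k-1})$, where $\varphi\n$ converges uniformly to a Lipschitz function $\varphi:E\to(0,1]$.
\end{Ass}

\begin{Ass}[Placements and cancellations]\label{A3}
We have $\sup_{k,n}\E\omega_k^2<\infty$ and $\E_{k-1}M_{I,k}=f\n_I[S\n_{k-1}]$, where $f\n_I$ converges uniformly to a bounded Lipschitz function $f_I:E\to L^2(\R)$. Moreover,
\[
\sup_{s}\|f_I[s](\cdot+x)-f_I[s]\|_{L^2}\le L|x|\quad(x\in\R),\qquad
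\lim_{c\to\infty}\sup_s\|f_I[s]\1_{\{|\cdot|\ge c\}}\|_{L^2}=0 .
\]
\end{Ass}

Let $\delta_n\ge\dx$ be a null sequence. We split the bid price change as $\delta B\n_k=D_{b,k}+J_{b,k}$ with $D_{b,k}:=\delta B\n_k\1(|\delta B\n_k|\le\delta_n)$, and likewise $\delta A\n_k=D_{a,k}+J_{a,k}$.

\begin{Ass}[Price changes]\label{A4}\mbox{}
\begin{enumerate}[i)]
\item We have $\E_{k-1}D_{I,k}=\dt\,p\n_I(S\n_{k-1})$ and $\E_{k-1}D_{I,k}^2=\dt\,r\n_I(S\n_{k-1})^2$, where $r\n_I>\rho_n>0$ for a null sequence $\rho_n$ with $\delta_n/\rho_n\to0$.
\item There are kernels $K\n_I(s,\cdot)$, carried by the grid points outside $[-\delta_n,\delta_n]$, such that $\Pro[J_{I,k}=x_j|\F_{k-1}]=\dt\,K\n_I(S\n_{k-1},\{x_j\})$ for $j\neq0$.
\end{enumerate}
\end{Ass}

\begin{Ass}[Limits for the small jumps]\label{A5}
The functions $p\n_I$ and $r\n_I$ converge uniformly to bounded Lipschitz functions $p_I:E\to\R$ and $r_I:E\to\R_+$.
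\end{Ass}

Fix $M>0$. The non-empty sets $\Cell_j:=[x_j,x_{j+1})\cap[-M,M]$ are called \emph{cells}.

\begin{Ass}[Limits for the large jumps]\label{A6}
There are kernels $K_I(s,\cdot)$ on $\R$ and finite measures $Q_I$ on $[-M,M]$, none of which charges $0$, and bounded functions $\theta_I:E\times[-M,M]\to\R$ with the following properties. Here $\theta\n_I(s,x_j):=\dx\lceil\theta_I(s,x_j)/\dx\rceil$ for $|x_j|\le M$.
\begin{enumerate}[i)]
\item The functions $\theta_I(s,\cdot)$, $s\in E$, are uniformly equicontinuous. Each is strictly increasing near every point at which it does not vanish.
\item $K_I(s,\theta_I(s,\mathcal A))=Q_I(\{y\in\mathcal A:\theta_I(s,y)\ne0\})$ for all $s$ and all Borel sets $\mathcal A\subset[-M,M]$.
\item $\sup_s\sum_j|K\n_I(s,\theta_I(s,\Cell_j))-K_I(s,\theta_I(s,\Cell_j))|\to0$, cf.~Remark \ref{rmk:reading} iii).
\item $|\theta_I(s,y)-\theta_I(s',y)|\le L\|s-s'\|$ for all $s,s',y$.
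\item Every atom of $K\n_I(s,\cdot)$ equals $\theta\n_I(s,x_j)$ for exactly one $x_j\in[-M,M]$.\footnote{In \cite{KM} these atoms are indexed by the natural numbers, and the identity in Assumption \ref{A4} ii) is not explicitly restricted to large price changes. We state both in the form in which they are used there.}
\item $\sup_s\sum_{|x_j|\le M}\int_{\Cell_j}|\1(\theta\n_I(s,x_j)=0)-\1(\theta_I(s,y)=0)|\,Q_I(dy)\to0$.
\end{enumerate}
\end{Ass}

\begin{Ass}[Scaling]\label{A7}
We have $\dt/\dx\to0$ and $\dt/\dv\to1$.
\end{Ass}

Let $Z_b,Z_a$ be standard Brownian motions and let $\mu_b,\mu_a$ be Poisson random measures with intensities $dt\,Q_b(dy)$ and $dt\,Q_a(dy)$, all four independent. The limit in event time, $\eta=(B^\eta,v^\eta_b,A^\eta,v^\eta_a,\tau^\eta)$, solves
\begin{equation}\label{eq:eta}
\begin{aligned}
B^\eta(t)&=B_0+\int_0^tp_b(\eta(u))\,du+\int_0^tr_b(\eta(u))\,dZ_b(u)+\int_0^t\!\!\int\theta_b(\eta(u-),y)\,\mu_b(du,dy),\\
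v^\eta_b(t,x)&=v_{b,0}\big(x-B^\eta(t)+B_0\big)+\int_0^tf_b[\eta(u)]\big(x-B^\eta(t)+B^\eta(u)\big)\,du,\\
A^\eta(t)&=A_0+\int_0^tp_a(\eta(u))\,du+\int_0^tr_a(\eta(u))\,dZ_a(u)+\int_0^t\!\!\int\theta_a(\eta(u-),y)\,\mu_a(du,dy),\\
v^\eta_a(t,x)&=v_{a,0}\big(x+A^\eta(t)-A_0\big)+\int_0^tf_a[\eta(u)]\big(x+A^\eta(t)-A^\eta(u)\big)\,du,\\
\tau^\eta(t)&=\int_0^t\varphi(\eta(u))\,du.
\end{aligned}
\end{equation}
We treat the volume equations as identities in $L^2(\R)$. Since $v_{I,0}$ and the $f_I[s]$ form a bounded subset of $H^1(\R)$, they then hold at every $x$ for the continuous versions.

\begin{The}[Main result, {\cite[Theorem 2.6]{KM}}]\label{thm:main}
Let Assumptions \ref{A1}--\ref{A7} hold. Then \eqref{eq:eta} has a unique strong solution $\eta$ on $\R_+$. Put $\zeta(t):=\inf\{u>0:\tau^\eta(u)>t\}$. Whenever $S:=\eta\circ\zeta$ is defined on $[0,T]$, that is, whenever $\zeta(T)<\infty$ a.s., we have $S\n\Rightarrow S$ in $\D([0,T];E)$.
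\end{The}

\begin{Rmk}[On the formulation]\label{rmk:reading}\mbox{}
\begin{enumerate}[i)]
\item In \cite{KM} the last factor of $E$ is $[0,T]$, although the assumptions are made for all $k$. Coefficients given only for $t\le T$ are to be evaluated at $t\wedge T$. This preserves all bounds and does not affect $S\n$ or $S$ on $[0,T]$; see also Remark \ref{rmk:stop}.
\item Since $\zeta(T)\ge T$, the solution $\eta$ is needed beyond time $T$. The condition $\zeta(T)<\infty$ says only that the asserted limit is defined. It is automatic if $\inf\varphi>0$, but not in general, cf.~Example \ref{ex:clock}.
\item Rounding up can put one atom of $K\n_I(s,\cdot)$ into $(\theta_I(s,M),\theta_I(s,M)+\dx)$, outside the images of all cells. In Assumption \ref{A6} iii) this atom is counted in the $K\n_I$-term of the cell containing $M$. This agrees with \cite[Lemma A.1]{KM}, which counts every atom $\theta\n_I(s,x_j)$ with the image of $\Cell_j$. The convention changes nothing if the mass of the atom tends to zero uniformly in $s$. If the atom is left uncontrolled, the theorem is false, cf.~Example \ref{ex:atom}.
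\end{enumerate}
\end{Rmk}

Our proof uses neither the tail condition in Assumption \ref{A3}, nor the uniqueness in Assumption \ref{A6} v), nor Assumption \ref{A6} vi).

\section{Two examples concerning the formulation}\label{sec:examples}

In both examples $\dx=\delta_n=n^{-1}$, $\dt=\dv=n^{-3}$, $\rho_n=n^{-1/2}$, $M=1$, $Q_I=0$ and $K_I=0$. All volumes vanish, $B\n_0=1/n$, $A\n_0=2/n$, and $\varphi_k=\varphi(S\n_{k-1})$.

\begin{Exp}\label{ex:clock}
At each event let each price move one tick up or down with probabilities $\frac12(n^{-3/2}\pm n^{-2})$. Take $K\n_I=0$, $\theta_I=0$ and $\varphi(s)=(1+b^2)^{-1}$, where $b$ is the bid price in $s$. Then $p\n_I=1$ and $r\n_I=n^{-1/4}$, and all assumptions hold. But $B^\eta(u)=u$ and $\tau^\eta(u)=\arctan u$, so $\zeta(T)=\infty$ for $T\ge\pi/2$.
\end{Exp}

\begin{Exp}\label{ex:atom}
At each event let each price move one tick up or down with probability $1/(2n)$ each, so that $p\n_I=0$ and $r\n_I=1$. Take $\varphi=1$, $\theta_I(s,y)=y+\sqrt2$ and $K\n_a=0$, and let $K\n_b(s,\cdot)$ be the unit mass at $\theta\n_b(s,1)=\lceil n(1+\sqrt2)\rceil/n$. This point lies outside the range of $\theta_b$. If it were ignored in Assumption \ref{A6} iii), all assumptions would hold. Yet the bid price makes jumps larger than $2$ at rate one, while the solution of \eqref{eq:eta} is continuous.
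\end{Exp}

\section{Steps of the proof of the main result (Theorem \ref{thm:main})}\label{sec:steps}

We first work in event time, with $\eta\n(t):=S\n_{\lfloor t/\dt\rfloor}$ for $t\ge0$. We reorder the coordinates of a state as $s=(z,w)$, with prices $z=(z_b,z_a)\in\R^2$ and $w=(v_b,v_a,t)\in H:=L^2(\R)\times L^2(\R)\times\R$. Accordingly, $S\n_k=(P_k,V_k)$ and $S_0=(z_0,w_0)$.

\subsubsection*{Step 1: The driving noise}

Let $D_k$, $J_k$, $p$ be the vectors with components $D_{I,k}$, $J_{I,k}$, $p_I$, and let $r:=\operatorname{diag}(r_b,r_a)$. Define $p\n$ and $r\n$ in the same way. On the mark space $\M:=\{b,a\}\times[-M,M]$ let $Q$ be the measure that equals $Q_I$ on $\{I\}\times[-M,M]$. With an extra point $\partial$, meaning ``no mark'', set
\[
\theta(s,(b,y)):=(\theta_b(s,y),0),\qquad\theta(s,(a,y)):=(0,\theta_a(s,y)),\qquad\theta(s,\partial):=0 .
\]
We adjoin an i.i.d.\ sequence of uniform variables, independent of the model, and add the first $k$ of them to $\F_k$. The conditional expectations in the assumptions are unchanged.

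\begin{Lem}\label{lem:noise}
There are adapted sequences $\delta Z_k\in\R^2$ and $Y_k\in\M\cup\{\partial\}$ such that:
\begin{enumerate}[i)]
\item $D_k=\dt\,p\n(S\n_{k-1})+r\n(S\n_{k-1})\,\delta Z_k$, where
\[
\delta Z_k=o(1),\qquad\E_{k-1}\delta Z_k=0,\qquad\E_{k-1}[\delta Z_k\delta Z_k^\top]=\dt\,\mathrm{Id}+o(\dt).
\]
\item Given $\F_{k-1}$, the mark $Y_k$ has law $\nu:=\dt\,Q+(1-\dt\,Q(\M))\varepsilon_\partial$. Moreover,
\[
|J_k|\le C,\qquad\E_{k-1}\big|J_k-\theta(S\n_{k-1},Y_k)\big|=o(\dt).
\]
\end{enumerate}
\end{Lem}

For $n<\infty$ we use the filtration $\F(t):=\F_{\lfloor t/\dt\rfloor}$ and put
\[
\Lambda(t):=\dt\lfloor t/\dt\rfloor,\qquad Z(t):=\sum_{k\dt\le t}\delta Z_k,\qquad\mu:=\sum_{k:\,Y_k\neq\partial}\varepsilon_{(k\dt,Y_k)} .
\]
For $n=\infty$ we put $\dt:=0$, $\Lambda(t):=t$ and $Z:=(Z_b,Z_a)$. We let $\mu$ be the Poisson measure on $\R_+\times\M$ formed by $\mu_b$ and $\mu_a$, and $\F(t)$ the augmented filtration of $(Z,\mu)$. For all $n\le\infty$, the process $Z$ is a square integrable martingale with $d\langle Z_I\rangle\le C\,d\Lambda$, and $\mu$ has compensator $d\Lambda\otimes Q$.

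\subsubsection*{Step 2: A fixed point map and its stability}

The prices act on $H$ by the strongly continuous group of isometries
\[
\T_z(v_b,v_a,t):=\big(v_b(\cdot-z_b),\,v_a(\cdot+z_a),\,t\big).
\]
Let $\Lip(w)\in[0,\infty]$ be the Lipschitz constant of $z\mapsto\T_zw$. Then
\begin{equation}\label{eq:shift}
\|\T_zw-\T_{z'}w'\|\le\|w-w'\|+\Lip(w')\,|z-z'| ,
\end{equation}
with no condition on $w$. For $s=(z,w)$ define
\[
F(s):=(f_b[s],f_a[s],\varphi(s)),\qquad G(s):=\T_{-z}F(s).
\]
Assumptions \ref{A1} and \ref{A3} give $\Lip(w_0)\le L$ and $\Lip(G(s))=\Lip(F(s))\le L$. By \eqref{eq:shift}, $G$ is bounded and Lipschitz on $E$.

For $n\le\infty$ and any adapted c\`adl\`ag process $X$ with values in $E$, define
\begin{align*}
P^X(t)&:=z_0+\int_0^tp(X(u-))\,d\Lambda(u)+\int_0^tr(X(u-))\,dZ(u)+\int_0^t\!\!\int_\M\theta(X(u-),y)\,\mu(du,dy),\\
U^X(t)&:=\T_{-z_0}w_0+\int_0^tG(X(u-))\,d\Lambda(u),\\
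\Gamma X(t)&:=\big(P^X(t),\,\T_{P^X(t)}U^X(t)\big).
\end{align*}
The map $\Gamma$ depends on $n$ only through $(\Lambda,Z,\mu)$. For $n=\infty$, taking $\T_{P^X(t)}$ inside the integral shows that \eqref{eq:eta} is the equation $\eta=\Gamma\eta$. However rough $X$ may be, the triangle inequality gives
\begin{equation}\label{eq:regular}
\Lip(U^X(t))\le L(1+t).
\end{equation}

\begin{Prop}\label{prop:stab}
Let $R<\infty$. There is a constant $C$ such that for all $n\le\infty$ and all adapted c\`adl\`ag $X,X'$ we have $\E\sup_{t\le R}\|\Gamma X(t)\|^2\le C$ and
\begin{align}
\E\sup_{u\le t}\|\Gamma X(u)-\Gamma X'(u)\|^2&\le C\int_0^t\E\|X(u-)-X'(u-)\|^2\,d\Lambda(u),\label{eq:lip}\\
\E\|\Gamma X(\sigma')-\Gamma X(\sigma)\|^2&\le C(h+\dt).\label{eq:incr}
\end{align}
Here $t\le R$, $h>0$, and $\sigma\le\sigma'\le R$ are stopping times with $\sigma'-\sigma\le h$. In particular, \eqref{eq:eta} has a unique strong solution $\eta=:\eta^{(\infty)}$.
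\end{Prop}

\subsubsection*{Step 3: The microscopic book is almost a fixed point}

Put $e_n(R):=\E\sup_{t\le R}\|\eta\n(t)-\Gamma\eta\n(t)\|^2$, so that $e_\infty(R)=0$.

\begin{Prop}\label{prop:cons}
For every $R<\infty$ we have $e_n(R)\to0$ as $n\to\infty$.
\end{Prop}

\subsubsection*{Step 4: The Euler scheme}

Fix $h>0$ and $n\le\infty$. Since $\Gamma X(t)$ depends only on the values of $X$ before time $t$, an adapted step process $X^{h,n}$ is defined recursively by
\[
X^{h,n}(t):=\Gamma X^{h,n}(lh)\qquad\text{for }lh\le t<(l+1)h,\quad l=0,1,\dots
\]

\begin{Prop}\label{prop:euler}\mbox{}
\begin{enumerate}[i)]
\item For $t\le R$ we have $\E\|\eta\n(t)-X^{h,n}(t)\|^2\le C\,(e_n(R)+h+\dt)$, with $C$ independent of $h$ and of $n\le\infty$.
\item For fixed $h$, the finite dimensional distributions of $X^{h,n}$ converge to those of $X^{h,\infty}$.
\end{enumerate}
\end{Prop}

\subsubsection*{Step 5: End of the proof}

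Let $t_1,\dots,t_m\le R$ and let $\Phi:E^m\to\R$ be bounded and Lipschitz. By Propositions \ref{prop:cons} and \ref{prop:euler}, there is a constant $C_\Phi$ such that for every $h>0$,
\[
\limsup_{n\to\infty}\big|\E\Phi(\eta\n(t_1),\dots,\eta\n(t_m))-\E\Phi(\eta(t_1),\dots,\eta(t_m))\big|\le C_\Phi\sqrt h .
\]
Hence the finite dimensional distributions of $\eta\n$ converge to those of $\eta$. Next, let $h_n\to0$ be positive constants and let $\sigma_n$ be stopping times with $\sigma_n+h_n\le R$. By \eqref{eq:incr},
\[
\E\|\eta\n(\sigma_n+h_n)-\eta\n(\sigma_n)\|^2\le C\,(e_n(R)+h_n+\dt)\to0 .
\]
Theorem \ref{thm:Aldous} now yields $\eta\n\Rightarrow\eta$ in $\D(\R_+;E)$. The following lemma completes the proof of Theorem \ref{thm:main}.

\begin{Lem}\label{lem:time}
If $\eta\n\Rightarrow\eta$ in $\D(\R_+;E)$ and $\zeta(T)<\infty$ a.s., then $S\n\Rightarrow S$ in $\D([0,T];E)$.
\end{Lem}

\section{Proofs}\label{sec:proofs}

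\begin{proof}[\textbf{Proof of Lemma \ref{lem:noise}}]
All coefficients are evaluated at $s:=S\n_{k-1}$.

i) Put $\delta Z_{I,k}:=(D_{I,k}-\dt\,p\n_I)/r\n_I$. By Assumption \ref{A4} i), this variable is conditionally centred and bounded by $2\delta_n/\rho_n$. Since $D_{b,k}D_{a,k}=0$,
\[
\E_{k-1}[\delta Z_{I,k}\,\delta Z_{I',k}]=\dt\,\1(I=I')-(\dt)^2\,\frac{p\n_I}{r\n_I}\,\frac{p\n_{I'}}{r\n_{I'}} .
\]
A non-zero price change is at least one tick, so $|D_{I,k}|\le D_{I,k}^2/\dx$ and hence $|p\n_I|\le(r\n_I)^2/\dx$. Therefore $\dt\,(p\n_I/r\n_I)^2\le|p\n_I|\,\dt/\dx=o(1)$, and the last term above is $o(\dt)$.

ii) Define the \emph{bins} $\Bin_{I,j}:=\theta_I(s,\Cell_j)\setminus\{0\}$. To the bin of the cell containing $M$ add the non-zero points of $(\theta_I(s,M),\theta_I(s,M)+\dx)$. By Lemma \ref{lem:mono}, the bins of side $I$ partition $[\theta_I(s,-M),\theta_I(s,M)+\dx)\setminus\{0\}$. Apart from the missing point $0$, they are intervals with endpoints continuous in $s$. Their diameters are $o(1)$ by Assumption \ref{A6} i). They carry $K\n_I(s,\cdot)$ by Assumption \ref{A6} v), which also gives $|J_k|\le C$.

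Let $Y$ have law $\nu$. Each of the vectors $J_k$ and $\theta(s,Y)$ has at most one non-zero component. Give such a vector the label $(I,j)$ if its $I$-th component lies in $\Bin_{I,j}$, and the label $0$ if it vanishes. Let $q$ be the law of the label of $J_k$ given $\F_{k-1}$, and let $q'$ be the law of the label of $\theta(s,Y)$ for fixed $s$. By Assumptions \ref{A4} ii) and \ref{A6} ii),
\[
q_{I,j}=\dt\,K\n_I(s,\Bin_{I,j}),\qquad
q'_{I,j}=\dt\,Q_I(\{y\in\Cell_j:\theta_I(s,y)\neq0\})=\dt\,K_I(s,\theta_I(s,\Cell_j)).
\]
Assumption \ref{A6} iii) thus gives
\[
d:=\sum_\ell(q_\ell-q'_\ell)^+\le\sum_{\ell\ne0}|q_\ell-q'_\ell|=o(\dt).
\]
The maximal coupling of $q$ and $q'$ gives the pair $(\ell,\ell')$ the mass
\[
(q_\ell\wedge q'_\ell)\1(\ell=\ell')+(q_\ell-q'_\ell)^+(q'_{\ell'}-q_{\ell'})^+/d ,
\]
where $0/0:=0$. Under it, $\ell\neq\ell'$ has probability $d$.

Now let $\ell$ be the label of $J_k$. Using the $k$-th uniform variable, draw $\ell'$ from this coupling given $\ell$, and then draw $Y_k$ from $\nu$ conditioned on $\theta(s,Y)$ having label $\ell'$. These kernels are measurable in $s$. Given $\F_{k-1}$, the label $\ell'$ has law $q'$, so $Y_k$ has law $\nu$. If $\ell=\ell'$, then $J_k$ and $\theta(s,Y_k)$ both vanish or lie in the same bin. Hence
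\[
|J_k-\theta(s,Y_k)|\le C\,\1(\ell\ne\ell')+o(1)\,\1(Y_k\neq\partial),
\]
and the right side has conditional mean $o(\dt)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:stab}}]
By \eqref{eq:shift} and \eqref{eq:regular}, for $t,t'\le R$,
\begin{equation}\label{eq:frame}
\|\Gamma X(t)-\Gamma X'(t')\|\le C\big(|P^X(t)-P^{X'}(t')|+\|U^X(t)-U^{X'}(t')\|\big).
\end{equation}
Let $N$ be an integral against $d\Lambda$, $dZ$ or $\mu$ of a predictable integrand whose norm is at most $c(u)$, uniformly in the mark, for a bounded predictable process $c$. Then
\[
\E\sup_{u\le t}\|N(u)\|^2\le C\,\E\int_0^tc(u)^2\,d\Lambda(u),\qquad t\le R.
\]
This is the Cauchy--Schwarz inequality for $d\Lambda$ and for the compensator $d\Lambda\otimes Q$, and Doob's inequality for the martingale integrators $dZ$ and $\mu-d\Lambda\otimes Q$.

The coefficients $p,r,\theta,G$ are bounded and Lipschitz in $s$. Taking $c=C$ gives the moment bound. In view of \eqref{eq:frame}, taking $c(u)=C(1\wedge\|X(u-)-X'(u-)\|)$ gives \eqref{eq:lip}. Taking $c=C\1_{(\sigma,\sigma']}$ gives \eqref{eq:incr}, because $\Lambda(\sigma')-\Lambda(\sigma)\le h+\dt$.

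Let $n=\infty$ and let $X^m$ be the $m$-th iterate of $\Gamma$ applied to the constant process $S_0$. By \eqref{eq:lip}, $\E\sup_{t\le R}\|X^{m+1}(t)-X^m(t)\|^2\le C^{m+1}/m!$. So $X^m$ converges locally uniformly, almost surely and in $L^2$, to an adapted c\`adl\`ag process. By \eqref{eq:lip} the limit is a fixed point. Every fixed point satisfies the moment bound, so \eqref{eq:lip} and Gronwall's lemma give uniqueness.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:cons}}]
With $m_k:=(\dv\,M_{b,k},\dv\,M_{a,k},\dt\,\varphi_k)$, the dynamics \eqref{eq:dyn} read $V_k=\T_{\delta P_k}V_{k-1}+m_k$. No event both moves a price and places an order, so $\T_{-\delta P_k}m_k=m_k$. Thus $U_k:=\T_{-P_k}V_k$ satisfies $\delta U_k=\T_{-P_{k-1}}m_k$.

Let $X:=\eta\n$ and $s:=S\n_{k-1}$. By Lemma \ref{lem:noise} i), the $k$-th increment $d_k$ of the sequence $(P_k-P^X(k\dt),\,U_k-U^X(k\dt))$ has the two components
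\[
\dt\,(p\n-p)(s)+(r\n-r)(s)\,\delta Z_k+J_k-\theta(s,Y_k)
\qquad\text{and}\qquad
\T_{-P_{k-1}}\big(m_k-\dt\,F(s)\big).
\]
We claim that
\begin{equation}\label{eq:small}
\E_{k-1}d_k=o(\dt),\qquad\E\|d_k\|^2=o(\dt).
\end{equation}
For the first component this follows from Assumption \ref{A5} and Lemma \ref{lem:noise}. For the second, $\T_{-P_{k-1}}$ is an $\F_{k-1}$-measurable isometry, and Assumptions \ref{A2}, \ref{A3} and \ref{A7} give
\[
\E_{k-1}m_k=\dt\,F(s)+o(\dt),\qquad
\E\|m_k\|^2\le\frac{(\dv)^2}{\dx}\E\omega_k^2+(\dt)^2\,\E\varphi_k^2=o(\dt).
\]
Split $d_k$ into its conditional mean and a martingale difference. Martingale differences in a Hilbert space are orthogonal, and the norm of their sum is a submartingale. Hence Doob's inequality and \eqref{eq:small} yield
\[
\E\max_{k\le R/\dt}\Big\|\sum_{j=1}^kd_j\Big\|^2\le2\Big(\frac R{\dt}\,o(\dt)\Big)^2+8\,\frac R{\dt}\,o(\dt)\to0 .
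\]
Also $(P_0,U_0)\to(z_0,\T_{-z_0}w_0)$ by Assumption \ref{A1}. Finally, apply \eqref{eq:shift} with the regular element $w'=U^X(t)$. For $t\le R$ and $k=\lfloor t/\dt\rfloor$ it gives
\[
\|\eta\n(t)-\Gamma\eta\n(t)\|\le C\big(|P_k-P^X(k\dt)|+\|U_k-U^X(k\dt)\|\big),
\]
and the proposition follows.
\end{proof}

\begin{Rmk}\label{rmk:stop}
It suffices that the model be given, and the assumptions hold, up to and including the first event after time $T$. From then on draw $Y_k$ from $\nu$ and $\delta Z_k$ uniformly from $\{\pm\sqrt{\dt}\}^2$, independently of each other and of the past. With $s=S\n_{k-1}$, continue the book by
\[
\delta P_k=\dt\,p(s)+r(s)\,\delta Z_k+\theta(s,Y_k),\qquad V_k=\T_{\delta P_k}(V_{k-1}+\dt\,F(s)).
\]
Then $d_k=0$ for these $k$, and the rest of the proof is unchanged.
\end{Rmk}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:euler}}]
Write $X:=X^{h,n}$.

i) The function $g(t):=\sup_{u\le t}\E\|\eta\n(u)-X(u)\|^2$ is finite by Propositions \ref{prop:stab} and \ref{prop:cons}. Decompose
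\[
\eta\n-X=(\eta\n-\Gamma\eta\n)+(\Gamma\eta\n-\Gamma X)+(\Gamma X-X).
\]
Bound the three terms by $e_n(R)$, by \eqref{eq:lip} and by \eqref{eq:incr}, respectively. With Fatou's lemma for the left limits we obtain
\[
g(t)\le C\,(e_n(R)+h+\dt)+C\int_0^tg(u-)\,d\Lambda(u),\qquad t\le R.
\]
Gronwall's lemma, in its discrete form if $n<\infty$, gives the claim.

ii) Write $X_l:=X(lh)=(z_l,w_l)$, $W_l:=z_{l+1}-z_l$ and $h_l:=\Lambda((l+1)h)-\Lambda(lh)$. The numbers $h_l$ are deterministic and tend to $h$. By the definition of $\Gamma$,
\[
X_0=S_0,\qquad X_{l+1}=\big(z_l+W_l,\ \T_{W_l}(w_l+h_lF(X_l))\big).
\]
So $X_l$ is a continuous function of $(h_j,W_j)_{j<l}$, and this function is the same for all $n\le\infty$. It therefore suffices to show that $(W_0,\dots,W_l)$ converges in law for every $l$.

For $\alpha\in\R^2$ let
\[
\psi_\alpha(s):=\ii\,\alpha\cdot p(s)-\tfrac12|r(s)\alpha|^2+\int_\M\big(e^{\ii\alpha\cdot\theta(s,y)}-1\big)\,Q(dy).
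\]
This is a bounded continuous function of $s$ with non-positive real part. We claim that, for fixed $\alpha$,
\begin{equation}\label{eq:cf}
\E\big[e^{\ii\alpha\cdot W_l}\,\big|\,\F(lh)\big]=e^{h\psi_\alpha(X_l)}+o(1),
\end{equation}
without error term if $n=\infty$. For $n=\infty$ this is the characteristic function of a drift plus independent Gaussian and compound Poisson variables. For $n<\infty$ we have $\alpha\cdot W_l=\sum_k(\beta_k+\gamma_k)$, where the sum runs over $lh<k\dt\le(l+1)h$ and
\[
\beta_k:=\alpha\cdot\big(\dt\,p(X_l)+r(X_l)\,\delta Z_k\big),\qquad\gamma_k:=\alpha\cdot\theta(X_l,Y_k).
\]
Write
\[
e^{\ii(\beta_k+\gamma_k)}-1=(e^{\ii\beta_k}-1)+(e^{\ii\gamma_k}-1)+(e^{\ii\beta_k}-1)(e^{\ii\gamma_k}-1)
\]
and apply $\E_{k-1}$, noting that $X_l$ is $\F_{k-1}$-measurable. By Lemma \ref{lem:noise} i) we have $\beta_k=o(1)$, and Taylor's formula shows that the first term contributes $\dt\,(\ii\alpha\cdot p(X_l)-\frac12|r(X_l)\alpha|^2)+o(\dt)$. By Lemma \ref{lem:noise} ii) the second term contributes exactly $\dt\int(e^{\ii\alpha\cdot\theta(X_l,y)}-1)\,Q(dy)$. The third is at most $2|\beta_k|\1(Y_k\neq\partial)$ in modulus and contributes $o(\dt)$. Thus
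\[
\E_{k-1}e^{\ii(\beta_k+\gamma_k)}=1+\dt\,\psi_\alpha(X_l)+o(\dt)=e^{\dt\,\psi_\alpha(X_l)}+o(\dt).
\]
Apply this to the $h_l/\dt$ values of $k$, from last to first. All factors have modulus at most one, so the errors add up to $o(1)$. This proves \eqref{eq:cf}.

For $\alpha_0,\dots,\alpha_l\in\R^2$, equation \eqref{eq:cf} gives
\[
\E\exp\Big(\ii\sum_{j\le l}\alpha_j\cdot W_j\Big)=\E\exp\Big(\ii\sum_{j<l}\alpha_j\cdot W_j+h\psi_{\alpha_l}(X_l)\Big)+o(1).
\]
The integrand on the right is a bounded continuous function of $(h_j,W_j)_{j<l}$. By induction on $l$ and L\'evy's continuity theorem, $(W_0,\dots,W_l)$ converges in law to its counterpart for $n=\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:time}}]
The clock $\tau^\eta$ is adapted, continuous and strictly increasing. Its inverse on $[0,\tau^\eta(\infty))$ is $\zeta$, and $\tau^\eta(\infty)>T$ a.s. The process $\eta$ jumps only at atoms of $\mu$, and by the compensation formula
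\[
\E\int_0^\infty\1(\tau^\eta(u)=T)\,\mu(du,\M)=Q(\M)\,\E\int_0^\infty\1(\tau^\eta(u)=T)\,du=0 .
\]
So $S$ is a.s.\ continuous at $T$.

The processes $S\n$ and $S$ are functions of $\eta\n$ and $\eta$. By Skorokhod's representation theorem we may assume that $\eta\n\to\eta$ a.s.\ and argue pathwise. Choose increasing homeomorphisms $\lambda_n$ of $\R_+$ with $\lambda_n\to\mathrm{id}$ and $\eta\n\circ\lambda_n\to\eta$ locally uniformly. Let $\bar\tau_n$ be the linear interpolation of $k\dt\mapsto\tau\n_k$. It is strictly increasing, and $S\n\circ\bar\tau_n=\eta\n$. The last coordinate of $\eta\n$ converges to the continuous function $\tau^\eta$, so $\bar\tau_n\to\tau^\eta$ locally uniformly.

Take $\epsilon\in(0,T)$ with $T+\epsilon<\tau^\eta(\infty)$ and put $\kappa_n:=\bar\tau_n\circ\lambda_n\circ\zeta$. Uniformly on $[0,T+\epsilon]$,
\[
\kappa_n\to\mathrm{id},\qquad S\n\circ\kappa_n=\eta\n\circ\lambda_n\circ\zeta\to S .
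\]
It remains to fix the right endpoint. For large $n$ we have $\kappa_n(T-\epsilon)<T<\kappa_n(T+\epsilon)$. Let $\tilde\kappa_n$ agree with $\kappa_n$ on $[0,T-\epsilon]$ and be affine on $[T-\epsilon,T]$, with $\tilde\kappa_n(T)=T$. These are increasing homeomorphisms of $[0,T]$ that tend uniformly to the identity. For $t\in[T-\epsilon,T]$ we have $\tilde\kappa_n(t)=\kappa_n(t')$ with $|t'-T|\le\epsilon$. Hence
\[
\limsup_{n\to\infty}\,\sup_{t\le T}\|S\n(\tilde\kappa_n(t))-S(t)\|\le\sup_{t,t'\in[T-\epsilon,T+\epsilon]}\|S(t')-S(t)\| .
\]
The right side tends to zero with $\epsilon$, so $S\n\to S$ in $\D([0,T];E)$.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{Lem}\label{lem:mono}
Let $\vartheta:[-M,M]\to\R$ be continuous, and strictly increasing near every point at which it does not vanish. If $y<y'$, then $\vartheta(y)<\vartheta(y')$ or $\vartheta(y)=\vartheta(y')=0$.
\end{Lem}

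\begin{proof}
Otherwise $\vartheta(y)\ge\vartheta(y')$, and $\vartheta(y)>0$ or $\vartheta(y')<0$. In the first case the maximum of $\vartheta$ over $[y,y']$ is positive and is attained in $[y,y')$. In the second the minimum is negative and is attained in $(y,y']$. Either contradicts strict increase near that point.
\end{proof}

The following form of Aldous' criterion \cite{Al} is the combination of Theorems 16.10 and 16.11 in \cite{Ka}.

\begin{The}\label{thm:Aldous}
Let $X,X_1,X_2,\dots$ be c\`adl\`ag processes on $\R_+$ with values in a complete separable metric space $(\mathcal S,\varrho)$, and let the finite dimensional distributions of $X_n$ converge to those of $X$. Suppose that $\varrho(X_n(\sigma_n),X_n(\sigma_n+h_n))\to0$ in probability whenever $\sigma_n$ are uniformly bounded stopping times of $X_n$ and $h_n\to0$ are positive constants. Then $X_n\Rightarrow X$ in $\D(\R_+;\mathcal S)$.
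\end{The}

\end{document}
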